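# Homologically smooth maps of commutative DG-rings without flatness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaul compared homological smoothness with smoothness in the sense of Toën–Vezzosi for flat maps of connective commutative DG-rings, under noetherian and finite type hypotheses. We describe homologically smooth maps without assuming flatness. With no hypotheses at all, a map is homologically smooth if and only if its diagonal is locally resolved by finitely many exterior variables, and Van den Bergh duality always holds. If the base is noetherian in degree zero, or if the map is essentially finitely presented in degree zero, we determine the map itself. Locally it is a smooth map, followed by the adjunction of finitely many even variables, followed by a flat epimorphism.

## 1. Introduction

We use homological grading. A *DG-ring* is a non-negatively graded, strictly graded-commutative differential graded ring. We write $\bar A=H_0(A)$ and $\bar\varphi=H_0(\varphi)$.

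Let $\varphi:A\to B$ be a map of DG-rings. Put $B^e=B\otimes^L_AB$, with multiplication $\mu:B^e\to B$. The map $\varphi$ is

* *homologically smooth* if $B$ is perfect over $B^e$;
* *flat* if $\bar\varphi$ is flat and $H(A)\otimes_{\bar A}\bar B\to H(B)$ is bijective;
* *smooth*, *étale*, or a *flat epimorphism* if it is flat and $\bar\varphi$ is, respectively, smooth, étale, or an epimorphism of rings.

It has *finite flat dimension* if, for some $d$, we have $H_i(M\otimes^L_AB)=0$ for all $i>d$ and all $\bar A$-modules $M$.

### Previous results

For flat maps of noetherian rings, the comparison of the two notions of smoothness goes back to Rodicio [Ro]; see also Avramov–Iyengar [AI].

Shaul [Sh] assumes that $\varphi$ is flat, that $\bar A$ and $\bar B$ are noetherian, and that $\bar\varphi$ is essentially of finite type. He proves that $\varphi$ is homologically smooth if and only if $\bar\varphi$ is essentially smooth. A third equivalent condition is that, at every prime, the natural map from $B$ to a suitable Koszul complex over $B^e$ is a quasi-isomorphism. He deduces Van den Bergh duality under the same hypotheses.

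The strongest related results I know of without flatness are the following.

* A noetherian local DG-ring with bounded homology and perfect residue field is equivalent to a ring. Versions are due to Jørgensen [Jo], Yekutieli [Ye1] and Lurie [Lu, Lemma 11.3.3.3].
* Brown and Lyle [BL, Theorem 1.3] remove boundedness. Suppose $F_0$ is noetherian local, $H_0(F)\neq 0$, and each $H_i(F)$ is finitely generated. They show that the residue field is perfect over $F$ exactly when the completion of $F$ is quasi-isomorphic to a polynomial ring on finitely many even variables over a regular local ring. Under finiteness assumptions, this describes the completed fibres of a homologically smooth map.
* Neeman [Ne] shows that commutative separable algebras in the derived category of a noetherian scheme come from étale maps and smashing localizations.

### New results

The first theorem has no flatness, noetherian, finiteness or boundedness hypothesis.

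**Theorem A.** *For any map $\varphi:A\to B$ of DG-rings, the following are equivalent.*

1. *$\varphi$ is homologically smooth.*
2. *For each $\mathfrak q\in\operatorname{Spec}\bar B$ there are an extension $E=B^e\langle y_1,\dots,y_n\rangle$ by exterior variables of odd degree, and an element $g\in (B^e)_0$ with $\mu(g)\notin\mathfrak q$, such that $y_i\mapsto0$ extends $\mu$ to a quasi-isomorphism $E_g\to B_{\mu(g)}$.*

*In this case $\omega=\operatorname{RHom}_{B^e}(B,B^e)$ is an invertible DG $B$-module, and naturally in $X\in D(B^e)$,*
$$\operatorname{RHom}_{B^e}(B,X)\simeq\omega\otimes^L_B(B\otimes^L_{B^e}X).$$
*If $\operatorname{Spec}\bar B$ is connected, there are an integer $N$ and an invertible $\bar B$-module $L$ such that*
$$\operatorname{Ext}^i_{B^e}(B,X)\cong L\otimes_{\bar B}\operatorname{Tor}^{B^e}_{N-i}(B,X)\quad\text{for all }i\text{ and }X.$$

The second theorem needs just **one** of the following conditions.

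* **(N)** $\bar A$ is noetherian. Nothing is assumed about $B$.
* **(F)** $\bar\varphi$ is essentially of finite presentation. Nothing is assumed about $A$, or about higher homology.

Shaul's theorem assumes both conditions, together with flatness.

**Theorem B.** *Assume (N) or (F). Then $\varphi$ is homologically smooth if and only if, for each $\mathfrak q\in\operatorname{Spec}\bar B$, there are $f\in B_0\setminus\mathfrak q$ and a factorization*
$$A\longrightarrow C\longrightarrow C[x_1,\dots,x_r]\longrightarrow B_f\tag{1}$$
*in which*

* *$C$ is smooth and K-flat over $A$;*
* *the $x_i$ are polynomial variables of positive even degree, with $dx_i\in C[x_1,\dots,x_{i-1}]$;*
* *the last map is a flat epimorphism.*

*The number $r$ and the degrees $|x_i|$, up to order, depend only on $\varphi$ and $\mathfrak q$. Under (F), one can arrange that $\bar B_f$ is a localization of $\bar C$. If $\bar\varphi$ is finitely presented, one can arrange that the last map is a quasi-isomorphism.*

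Flatness now becomes a conclusion.

**Corollary C.** *Assume (N) or (F), and let $\varphi$ be homologically smooth. Then $\bar\varphi$ is flat. The map $\varphi$ itself is flat in each of the following cases.*

* *(a) $\varphi$ has finite flat dimension.*
* *(b) $H(B)$ is bounded and $H_i(A)=0$ for all odd $i$.*
* *(c) $H(B)$ is bounded, and all maximal ideals of $\bar B$ have positive residue characteristic.*
* *(d) $\varphi$ is the normalization of a map of simplicial commutative rings, and all maximal ideals of $\bar B$ have positive residue characteristic.*

For example, (d) and Theorem B show that the two notions of smoothness agree for *all* maps of simplicial commutative rings whose $\pi_0$ are finitely generated over $\mathbb Z$. For almost finitely presented maps, (a) can also be obtained by applying the known bounded case to the fibres; compare [Lu, §11.3.3]. I do not claim that special case as new.

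**Corollary D.** *Let $\varphi$ be any homologically smooth map, and let $\mathfrak q$ lie over $\mathfrak p\in\operatorname{Spec}\bar A$. In Theorem A one can take $E$ to be a Koszul complex, meaning that all $|y_i|=1$, if and only if $H(\kappa(\mathfrak p)\otimes^L_AB)_{\mathfrak q}$ is bounded.*

Thus Shaul's Koszul description holds for every homologically smooth map of finite flat dimension. Moreover, it is $B^e$-linear and holds on open neighbourhoods.

**Corollary E.** *Let $\varphi$ be homologically smooth and $\bar A$ noetherian. Then $\bar B$ is noetherian, and its local rings are localizations of smooth $\bar A$-algebras. If $A$ is a noetherian ring and $H(B)$ is bounded, then $B\to\bar B$ is a quasi-isomorphism.*

The last assertion is [Sh, Theorem 4.1] with three hypotheses removed: that $B$ is noetherian, that $B_0$ is noetherian, and that $\bar B$ is flat over $A$.

Section 8 shows that Theorem B fails if both (N) and (F) are dropped, even for flat maps of ordinary rings.

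We use Tate's adjunction of variables [Ta]. The key Lemma 3.1 adapts Gulliksen's method of extending derivations [Gu] to a non-noetherian retraction. The use of retractions and their fibres to study the diagonal follows [Ro, AI, Sh].

## 2. Preliminaries

We identify primes of $\bar A$ with their preimages in $A_0$. DG-rings and DG-modules are localized at multiplicative subsets of $A_0$.

For a cycle $a$, the notation $A[x\mid dx=a]$ means that we adjoin a polynomial variable if $|x|$ is even, and an exterior variable if $|x|$ is odd. We allow $|x|=0$ and $a=0$. Iterating gives *semi-free* extensions.

The notation $A\langle y\mid dy=z\rangle$ means the same if $|y|$ is odd. If $|y|>0$ is even, it means that we adjoin divided powers $y^{(i)}$, with $dy^{(i)}=zy^{(i-1)}$.

We use the following standard facts; see [Av, Ye2] and [Sh, §1].

**(S1)** Every map factors as a semi-free extension followed by a surjective quasi-isomorphism. Semi-free extensions and their localizations are K-flat.

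Whenever we form $B^e$, we first replace $B$ by a K-flat model, so that $B^e=B\otimes_AB$. A map into a localization of such a resolution composes to a map into a localization of the original $B$. These replacements are therefore harmless when constructing (1).

**(S2)** If $H_i(M)=0$ for $i<n$, then $M$ has a semi-free resolution with basis in degrees $\ge n$. For any $A\to B$, the homology of $B\otimes_A^LM$ then vanishes below degree $n$, and equals $\bar B\otimes_{\bar A}H_n(M)$ in degree $n$.

**(S3)** If $H(M)$ is bounded below, then $M$ is perfect if and only if $\bar A\otimes^L_AM$ is perfect [Ye1, Theorem 5.11]. For such $M$, perfection is therefore Zariski local.

A perfect module has bounded below homology, and its lowest nonzero homology module is finitely generated. If $M$ is perfect and $M_{\mathfrak p}$ is acyclic, then $M_g$ is acyclic for some $g\notin\mathfrak p$.

**(S4)** For a DG-module $M$, the complex $\bar A\otimes^L_AM$ is a flat module in degree zero if and only if $H_0(M)$ is flat and $H(A)\otimes_{\bar A}H_0(M)\to H(M)$ is bijective. In that case $H(M\otimes^L_AX)\cong H_0(M)\otimes_{\bar A}H(X)$ for all $X$.

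**Lemma 2.1.**

1. *$\varphi$ is homologically smooth if and only if, for each $\mathfrak q$, there is $g\in(B^e)_0$ such that $\mu(g)\notin\mathfrak q$ and $B_{\mu(g)}$ is perfect over $(B^e)_g$. For any single $g$ with the latter property, $A\to B_{\mu(g)}$ is homologically smooth. In particular, homological smoothness is Zariski local on $\bar B$.*
2. *Homological smoothness is stable under composition and derived base change.*
3. *Smooth maps, flat epimorphisms, and maps $A\to A[x\mid dx=a]$ with $|x|$ even are homologically smooth.*

*Proof.* (1) A prime of $H_0(B^e)$ outside the diagonal avoids some $g\in(\ker\mu)_0$, and then $B_{\mu(g)}=0$. Now use (S3) and the equality $(B_f)^e=(B^e)_{f\otimes f}$.

(2) Let $A\to B\to B'$ be homologically smooth maps. Then
$$B'\otimes^L_BB'\simeq(B'\otimes^L_AB')\otimes^L_{B^e}B$$
is perfect over $B'\otimes_A^LB'$, and $B'$ is perfect over $B'\otimes^L_BB'$. This proves stability under composition. For base change, use
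$$A'\otimes^L_AB\simeq(A'\otimes^L_AB^e)\otimes^L_{B^e}B.\tag{2}$$

(3) If $\varphi$ is flat, then $H_0(B^e)\otimes^L_{B^e}B\simeq\bar B$ by (2) with $A'=\bar A$. So (S3) reduces the first two cases to ordinary rings, as in [Sh, Corollary 3.3]. There the diagonal is a regular immersion or an isomorphism, respectively.

For $P=A[x]$, we have $P\otimes_AP=P[u]$, where $u=x\otimes1-1\otimes x$ is a cycle. Hence
$$(P\otimes_AP)\langle y\mid dy=u\rangle\longrightarrow P\tag{3}$$
is a quasi-isomorphism. ∎

## 3. Retractions

Throughout this section, $B\xrightarrow{\sigma}S\xrightarrow{\mu}B$ are maps of DG-rings with $\mu\sigma=\mathrm{id}$, and $S$ is K-flat over $B$. Fix $\mathfrak q\in\operatorname{Spec}\bar B$ and put
$$I=\ker\mu,\qquad\mathfrak n=\mu^{-1}(\mathfrak q),\qquad k=\kappa(\mathfrak q),\qquad T(S)=H(k\otimes^L_SB).$$
Then $T_0(S)=k$. If $\dim_kT(S)<\infty$, put $\Pi(S)=\sum_i\dim_kT_i(S)\,v^i\in\mathbb Z[v]$.

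For a cycle $z\in I$, the DG-ring $S\langle y\mid dy=z\rangle$ is again part of such a retraction, with $\mu(y^{(i)})=0$ for $i>0$.

Call a cycle $z\in I_n$ *leading* if $H_i(I)_{\mathfrak n}=0$ for $i<n$ and the class of $z$ in $H_n(I)\otimes_{\bar S}k$ is nonzero.

**Lemma 3.1.** *Let $z$ be a leading cycle of degree $n$, and put $S'=S\langle y\mid dy=z\rangle$.*

1. *If $n$ is odd, then $T(S)$ is infinite-dimensional.*
2. *If $n$ is even, then $T(S)\cong T(S')\oplus\Sigma^{n+1}T(S')$.*

*Proof.* Replace $B,S$ by $B_{\mathfrak q},S_{\mathfrak n}$. This changes neither $T(S)$ nor $T(S')$, and now $H_i(I)=0$ for $i<n$. Put $m=n+1=|y|$. Choose an $\bar S$-linear map $\lambda:H_n(I)\to k$ with $\lambda[z]=1$.

*Step 1: a resolution.* The ideal $I'=\ker(S'\to B)$ agrees with $I$ in degrees $\le n$, so $H_i(I')=0$ for $i<n$. Resolve $I'$ as in (S2), and take the cone of the resulting map to $S'$. This gives a semi-free resolution $\varepsilon:X\to B$ over $S'$ with basis $\{1\}\sqcup\mathcal E$, where $\varepsilon(1)=1$ and
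$$|e|\ge m,\qquad\varepsilon(e)=0\qquad(e\in\mathcal E).$$
If $|e|=m$, then $de$ is a cycle in $I_n$.

Put $F=k\otimes_BS$, $F'=F\langle y\rangle$ and $X_k=k\otimes_BX$. Since $X$ is K-flat over $B$, the augmentation $X_k\to k$ is a quasi-isomorphism.

*Step 2: extending a derivation.* Let $\theta$ be the derivation of $F'$ of degree $-m$ with $\theta(F)=0$ and $\theta(y)=1$; for even $m$, set $\theta(y^{(i)})=y^{(i-1)}$. It satisfies $d\theta=(-1)^m\theta d$. We construct $\nabla:X_k\to X_k$ of degree $-m$ such that
$$\nabla(a\xi)=\theta(a)\xi+(-1)^{m|a|}a\nabla(\xi),\qquad d\nabla=(-1)^m\nabla d\tag{4}$$
for $a\in F'$ and $\xi\in X_k$.

The first identity defines $\nabla$ from its values on the basis. It also makes $d\nabla-(-1)^m\nabla d$ linear over $F'$ in the graded sense. So the second identity need only be checked on the basis.

Set $\nabla(1)=0$, and $\nabla(e)=\lambda[de]\cdot1$ for $|e|=m$. The second identity holds on these elements for degree reasons.

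Let $|e|>m$, and suppose that $\nabla$ has been constructed on the DG-submodule generated by the basis elements of lower degree. Then $\nabla(de)$ is a cycle of degree $|e|-m-1$. We claim that it is a boundary. This is clear if $|e|>m+1$, since $H(X_k)=k$.

If $|e|=m+1$, write in $X$
$$de=s+cy+\sum_jc_je_j,\qquad s\in S_m,\quad c,c_j\in S_0,\quad|e_j|=m.$$
Since $\varepsilon(de)=0$, we have $s\in I$. Since $d^2e=0$, we have $ds+cz+\sum_jc_jde_j=0$. Applying $\lambda$ gives
$$c+\sum_jc_j\lambda[de_j]=0\quad\text{in }k.$$
The left side is the image of $\nabla(de)$ under $X_k\to k$. This proves the claim.

We may therefore choose $\nabla(e)$ with $d\nabla(e)=(-1)^m\nabla(de)$. This completes the induction.

*Step 3: conclusion.* The operator $\nabla$ is $F$-linear in the graded sense, so it descends to
$$Y=k\otimes_FX_k=k\otimes_SX.$$
We have $H(Y)=T(S)$. The complex $Y$ is a DG-module over $k\langle y\rangle$, which has zero differential, and $Y$ is free as a graded $k\langle y\rangle$-module.

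Suppose $m$ is even. Then $\nabla^i$ is a chain map sending the cycle $y^{(i)}\cdot1$ to $1$, which is not a boundary. Hence $T_{im}(S)\ne0$ for all $i\ge0$.

Suppose $m$ is odd. By (4), $y\nabla:Y\to yY$ is a chain map of degree zero that restricts to the identity on $yY$. Thus $Y\cong(Y/yY)\oplus yY$ as complexes. Finally, $Y/yY=k\otimes_{S'}X$ computes $T(S')$, and $yY\cong\Sigma^m(Y/yY)$. ∎

**Proposition 3.2.** *Suppose $B$ is perfect over $S$. Let $S'$ be obtained from $S$ by adjoining finitely many odd variables, possibly none, with $\mu$ extended by sending them to zero. Assume $\dim T(S')<\infty$.*

*Then there are a further such extension $E=S'\langle y_1,\dots,y_n\rangle$ and an element $g\in S_0\setminus\mathfrak n$ such that $E_g\to B_{\mu(g)}$ is a quasi-isomorphism and*
$$\Pi(S')=\prod_{i=1}^n(1+v^{|y_i|}).$$
*In particular, $B_{\mu(g)}$ is perfect over $S'_g$.*

*Proof.* We induct on $\dim T(S')$. Both $S'$ and $B$ are perfect over $S$, hence so is $I'=\ker(S'\to B)$.

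If $I'_{\mathfrak n}$ is acyclic, then $T(S')=k$, and (S3) gives $g$ with $I'_g$ acyclic. Take $E=S'$.

Otherwise the lowest nonzero homology of $I'_{\mathfrak n}$ is finitely generated over $\bar S_{\mathfrak n}$. By Nakayama's lemma, $I'$ contains a leading cycle $z$. By Lemma 3.1, $|z|$ is even and
$$\Pi(S')=(1+v^{|z|+1})\,\Pi\bigl(S'\langle y\mid dy=z\rangle\bigr).$$
Adjoining $y$ halves $\dim T$, so the induction hypothesis applies. ∎

## 4. Proof of Theorem A

From now on we apply Section 3 to $S=B\otimes_AB$, with $\sigma(b)=b\otimes1$. If $\varphi$ is homologically smooth, then $I$ is perfect over $S$ and $T(S)$ is finite-dimensional. We then write $\Pi(\varphi,\mathfrak q)=\Pi(S)$.

Proposition 3.2 with $S'=S$ proves (1)⇒(2). Since $E$ is a finite semi-free $S$-module, Lemma 2.1(1) proves (2)⇒(1).

For duality, take $E$ and $g$ as in (2), and put $N=\sum_i|y_i|$. Let $\tau:E\to S$ be the graded $S$-linear map of degree $-N$ sending $y_1\cdots y_n$ to $1$ and all other monomials to $0$.

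The differential of any monomial has degree less than $N$, so it does not involve $y_1\cdots y_n$. Hence $\tau$ is a cycle in $\operatorname{Hom}_S(E,S)$. The pairing $(a,b)\mapsto\tau(ab)$ pairs complementary monomials perfectly. Therefore
$$\operatorname{Hom}_S(E,S)\cong\Sigma^{-N}E$$
as DG $E$-modules.

Since $B$ is perfect over $S$, formation of $\omega$ commutes with localization. Restriction along the quasi-isomorphism $E_g\to B_{\mu(g)}$ is an equivalence of derived categories. Consequently
$$\omega_{\mu(g)}\simeq\Sigma^{-N}B_{\mu(g)}.$$
By (S3), $\omega$ is perfect over $B$. The evaluation map $\operatorname{RHom}_B(\omega,B)\otimes^L_B\omega\to B$ is locally an isomorphism, so $\omega$ is invertible.

Perfection of $B$ over $S$ also gives
$$\operatorname{RHom}_S(B,X)\simeq\omega\otimes^L_SX\simeq\omega\otimes^L_B(B\otimes^L_SX).$$
The integer $-N$ is the lowest degree in which the stalk of $H(\omega)$ is nonzero, and it is locally constant. If it is constant, put $L=H_{-N}(\omega)$ and apply (S4) to $\Sigma^N\omega$. This gives the last formula. ∎

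## 5. Two lemmas on separable ring maps

A map $R\to D$ of ordinary rings is *separable* if the kernel of $D\otimes_RD\to D$ is generated by an idempotent $1-e_D$. No finiteness is assumed. Localizations of separable maps are separable. We use the following observation.

$(\ast)$ *If $R\to D$ is separable, then every $D$-algebra $D'$ that is flat over $R$ is flat over $D$.*

Indeed, $D\to D\otimes_RD'$ is flat, and $D\otimes_RD'\to D'$ is the projection onto a direct factor.

**Lemma 5.1.** *Let $R\to D$ be separable. Assume that $R$ is noetherian, or that $D$ is essentially of finite presentation over $R$. If $\operatorname{Tor}_1^R(\kappa(\mathfrak p),D_{\mathfrak q})=0$ whenever $\mathfrak q$ lies over $\mathfrak p$, then $D$ is flat over $R$.*

*Proof.* We may assume that $R\to D$ is a local map of local rings. In the essentially finitely presented case, the assertion is the local flatness criterion [St, Tag 0471].

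Suppose $(R,\mathfrak m)$ is noetherian. Then $\operatorname{Tor}_1^R(M,D)=0$ for every $M$ of finite length. So $D/\mathfrak m^iD$ is flat over $R/\mathfrak m^i$ for all $i$.

Over a noetherian ring, the limit of a surjective system of flat $R/\mathfrak m^i$-modules is flat [St, Tag 0912]. Thus $\widehat D=\varprojlim D/\mathfrak m^iD$ is flat over $R$, and by $(\ast)$ it is flat over $D$. It surjects onto the residue field of $D$, so it is faithfully flat over $D$. Hence $D$ is flat over $R$. ∎

For noetherian $R$, the next lemma is closely related to Neeman's theorem [Ne]. We prove it for arbitrary $R$.

**Lemma 5.2.** *Let $R\to D$ be flat and separable, and let $\mathfrak q\in\operatorname{Spec}D$. There are $f\notin\mathfrak q$ and a factorization $R\to R'\to D_f$ in which $R\to R'$ is étale and $R'\to D_f$ is a flat epimorphism.*

*Proof.* The map is flat and has flat diagonal. By Olivier's theorem, it induces isomorphisms on strict henselizations [St, Tags 092Z, 094Z]. Hence $W=(D_{\mathfrak q})^{\mathrm{sh}}$ is a filtered colimit of étale $R$-algebras $W_i$.

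Let $e\in W\otimes_RW$ be the image of $e_D$. The open and closed subscheme $\{e=1\}$ is $\operatorname{Spec}(W\otimes_{D_{\mathfrak q}}W)$, which is an equivalence relation on $\operatorname{Spec}W$. This property is expressed by the finitely many equations
$$e^2=e,\qquad\mu(e)=1,\qquad e_{21}=e_{12},\qquad e_{12}e_{23}(1-e_{13})=0.$$
So $e$ comes from an element of some $W_i\otimes_RW_i$ satisfying the same equations. That element defines an open and closed equivalence relation $Z$ on $U=\operatorname{Spec}W_i$.

The quotient $Y=U/Z$ is an algebraic space, étale and separated over $R$. A separated, locally quasi-finite algebraic space over a scheme is a scheme [St, Tag 03XX]. So $Y$ is a scheme.

By faithfully flat descent, the map $\operatorname{Spec}W\to Y$ comes from a map $\operatorname{Spec}D_{\mathfrak q}\to Y$. The latter factors through an affine open $\operatorname{Spec}R'\subseteq Y$. By construction, $e_{R'}$ and $e_D$ have the same image in $W\otimes_RW$. By faithful flatness they agree in $D_{\mathfrak q}\otimes_RD_{\mathfrak q}$.

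Since $R'$ is finitely presented, $R'\to D_{\mathfrak q}$ factors through some $D_f$. After further localization, the two idempotents agree in $D_f\otimes_RD_f$. Then
$$D_f\otimes_{R'}D_f=(D_f\otimes_RD_f)/(1-e_{R'})=D_f.$$
So $R'\to D_f$ is an epimorphism. It is flat by $(\ast)$. ∎

## 6. Proof of Theorem B

The "if" direction follows from Lemma 2.1. For the converse, we enlarge the base one variable at a time until $\Pi=1$.

### Enlarging the base

**Lemma 6.1.** *Let $\varphi:A\to B$ be homologically smooth, with $B$ K-flat over $A$. Let $a\in A_{n-1}$ be a cycle, and let $b\in B_n$ satisfy $db=\varphi(a)$. Suppose that $z=b\otimes1-1\otimes b$ is a leading cycle at $\mathfrak q$.*

*Then $n$ is even. For some $f\notin\mathfrak q$, the map*
$$\psi:A[x\mid dx=a]\to B_f,\qquad x\mapsto b,$$
*is homologically smooth, and $\Pi(\varphi,\mathfrak q)=(1+v^{n+1})\Pi(\psi,\mathfrak q)$.*

*Proof.* Put $S'=B^e\langle y\mid dy=z\rangle$. By Lemma 3.1, $n$ is even and $\Pi(\varphi,\mathfrak q)=(1+v^{n+1})\Pi(S')$. By Proposition 3.2, $B$ is perfect over $S'$ in a neighbourhood of $\mathfrak n$.

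Put $P=A[x]$, and let $B'\to B$ be a semi-free resolution over $P$. Consider the maps
$$S'\longleftarrow(B'\otimes_AB')\langle y\mid dy=x\otimes1-1\otimes x\rangle\longrightarrow B'\otimes_PB'.$$
The left one is a quasi-isomorphism because $B'$ and $B$ are K-flat over $A$. The right one is the base change of (3) along the K-flat map $P\otimes_AP\to B'\otimes_AB'$, so it is also a quasi-isomorphism.

Both commute with the maps to $B$. Thus $S'\to B$ is a model for $B\otimes^L_PB\to B$. Apply Lemma 2.1(1). ∎

**Lemma 6.2.** *Suppose that a homologically smooth map $\varphi$ factors as $A\to C\xrightarrow{\psi}B$, with $A\to C$ étale. Then $\psi$ is homologically smooth and $\Pi(\psi,\mathfrak q)=\Pi(\varphi,\mathfrak q)$.*

*Proof.* We may take both maps to be semi-free. Let $e\in(C\otimes_AC)_0$ lift the idempotent $e_{\bar C}$. By flatness,
$$H(C\otimes_AC)=H(A)\otimes_{\bar A}(\bar C\otimes_{\bar A}\bar C).$$
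Hence $C\otimes_AC\to C$ becomes a quasi-isomorphism after inverting $e$. By K-flat base change, so does $B\otimes_AB\to B\otimes_CB$. Since $e$ maps to $1$ in $H_0(B\otimes_CB)$, both assertions follow. ∎

Now assume (N) or (F), let $\varphi$ be homologically smooth, and fix $\mathfrak q$. To *shrink* means to replace $B$ by $B_f$ for some $f\notin\mathfrak q$. At each stage, $S$, $I$ and $\mathfrak n$ refer to the diagonal of $B$ over the current base.

### Step 1: variables of degree zero

The module $H_0(I)$ is the ideal $J=\ker(\bar B\otimes_{\bar A}\bar B\to\bar B)$. It is finitely generated by (S3), and it is generated by elements $b\otimes1-1\otimes b$.

If $J_{\mathfrak n}\ne0$, one of these elements gives a leading cycle, by Nakayama's lemma. Apply Lemma 6.1 with $n=0$, and repeat. Each application halves $\dim T$, so the process stops.

After shrinking, we obtain a homologically smooth map
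$$A'=A[t_1,\dots,t_s]\longrightarrow B,\qquad|t_i|=0,$$
whose ideal $J$ satisfies $J_{\mathfrak n}=0$. Put $R=\bar A'$. Condition (N) or (F) passes to this map.

Shrink so that the finitely generated $\bar B$-module $J/J^2$ vanishes. A finitely generated ideal with $J=J^2$ is generated by an idempotent. So $R\to\bar B$ is separable.

### Step 2: $R\to\bar B$ is flat

Let $\mathfrak q'$ be any prime of $\bar B$, lying over $\mathfrak p'\subset R$. Put $k'=\kappa(\mathfrak q')$ and $\mathfrak n'=\mu^{-1}(\mathfrak q')$.

Separability gives $H_0(I)_{\mathfrak n'}=0$. If $H_1(I)_{\mathfrak n'}$ were nonzero, it would be finitely generated, and there would be a leading cycle of degree one. This contradicts Lemma 3.1(1). Hence $I_{\mathfrak n'}$ has homology only in degrees $\ge2$.

Put $F=k'\otimes_BS=k'\otimes_{A'}B$. As a $B$-module, $S=B\oplus I$. Thus $I$ is K-flat over $B$, and there is an exact sequence of DG $S$-modules
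$$0\to k'\otimes_BI\to F\to k'\to0.$$
Localizing and using (S2), we get $H_1(F)_{\mathfrak n'}=0$.

Apply $k'\otimes^L_R-$ to the truncation map $R\otimes_{A'}B\to\bar B$. The fibre of this map has homology in degrees $\ge1$. We therefore get a surjection of $(k'\otimes_R\bar B)$-modules
$$H_1(F)\twoheadrightarrow\operatorname{Tor}_1^R(k',\bar B)=k'\otimes_{\kappa(\mathfrak p')}\operatorname{Tor}_1^R(\kappa(\mathfrak p'),\bar B).$$
Under the flat map $\kappa(\mathfrak p')\otimes_R\bar B\to k'\otimes_R\bar B$, the prime defined by $\mathfrak n'$ lies over the prime defined by $\mathfrak q'$. The induced map of local rings is faithfully flat. It follows that $\operatorname{Tor}_1^R(\kappa(\mathfrak p'),\bar B)_{\mathfrak q'}=0$.

Lemma 5.1 now shows that $\bar B$ is flat over $R$.

### Step 3: construction of $C$

By Lemma 5.2, after shrinking there is a factorization $R\to R'\to\bar B$ into an étale map and a flat epimorphism. Write
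$$R'=R[u_1,\dots,u_c]/(h_1,\dots,h_c),$$
with Jacobian determinant invertible in $R'$ [St, Tag 00U9]. Choose lifts $\tilde h_i\in A'_0[u_1,\dots,u_c]$, and put
$$C=A'[u_1,\dots,u_c][w_1,\dots,w_c\mid dw_i=\tilde h_i].$$

The complex $R\otimes_{A'}C$ is the Koszul complex of the $h_i$. These form a regular sequence at each prime containing them [St, Tag 00SW], so this complex resolves $R'$. By (S4), $C$ is étale over $A'$. It is therefore smooth, as well as semi-free, over $A$.

Lift the images of the $u_i$ to $B_0$. The $\tilde h_i$ then map to boundaries, so we can choose images for the $w_i$. This gives an $A'$-algebra map $C\to B$ inducing the flat epimorphism $R'\to\bar B$. By Lemma 6.2 it is homologically smooth.

### Step 4: variables of positive degree

Suppose we have a homologically smooth map
$$\psi:P=C[x_1,\dots,x_j]\longrightarrow B,$$
with all $|x_i|$ positive and even. We begin with $j=0$. Then $\bar P=\bar C$, and $\bar\psi$ is a flat epimorphism. Take $B$ K-flat over $P$, and put $S=B\otimes_PB$ and $M=\operatorname{cone}(\psi)$.

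Let $\mathfrak r\subset\bar C$ be the prime below $\mathfrak q$. The map $\bar C_{\mathfrak r}\to\bar B_{\mathfrak r}$ is a faithfully flat epimorphism, hence an isomorphism. Thus
$$\bar C_{\mathfrak r}=\bar B_{\mathfrak r}=\bar B_{\mathfrak q}=\bar S_{\mathfrak r}=\bar S_{\mathfrak n}.$$

The projection $\mathrm{id}-\sigma\mu:S\to I$ induces a quasi-isomorphism
$$B\otimes_PM=\operatorname{cone}(\sigma)\longrightarrow I.$$
By (S2), if $H_i(M)_{\mathfrak r}=0$ for $i<n$, then
$$H_i(I)_{\mathfrak n}=0\ \ (i<n)\qquad\text{and}\qquad H_n(M)_{\mathfrak r}\xrightarrow{\ \sim\ }H_n(I)_{\mathfrak n}.\tag{5}$$
A cycle of $M$ is given by a pair $(a,b)$ with $a\in P$ a cycle and $db=\psi(a)$. The isomorphism in (5) sends its class to that of $1\otimes b-b\otimes1$.

Suppose $M_{\mathfrak r}$ is not acyclic, and let $n$ be its lowest nonzero homology degree. Then $n\ge1$, since $\bar\psi$ is an isomorphism at $\mathfrak r$. The module in (5) is nonzero, and it is finitely generated because $I$ is perfect. By Nakayama's lemma, some pair $(a,b)$ gives a leading cycle.

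By Lemma 6.1, $n$ is even. After shrinking, $\psi$ extends to a homologically smooth map
$$P[x_{j+1}\mid dx_{j+1}=a]\to B.$$
This halves $\dim T$. So after finitely many steps, say $r$, we reach a map $\psi$ with $M_{\mathfrak r}$ acyclic.

For this map, $I_{\mathfrak n}$ is acyclic. By (S3), after shrinking, $I$ is acyclic at every point of the diagonal. Now apply (5) at an arbitrary prime $\mathfrak q'$ of $\bar B$, with contraction $\mathfrak r'$. It shows that $M_{\mathfrak r'}$ is acyclic, so $P_{\mathfrak r'}\to B_{\mathfrak q'}$ is a quasi-isomorphism.

Hence $H(P)\otimes_{\bar P}\bar B\to H(B)$ is bijective, and $\psi$ is a flat epimorphism. This constructs (1). The construction also gives
$$\Pi(\varphi,\mathfrak q)=(1+v)^s\prod_{i=1}^r(1+v^{|x_i|+1}).\tag{6}$$

### Step 5: the remaining assertions

Consider any factorization (1), and let $\mathfrak r\subset\bar C$ and $\mathfrak p\subset\bar A$ lie below $\mathfrak q$. Since the last map is a flat epimorphism, there is a quasi-isomorphism
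$$C_{\mathfrak r}[x_1,\dots,x_r]\xrightarrow{\ \simeq\ }B_{\mathfrak q}.\tag{7}$$
By flatness, $\kappa(\mathfrak p)\otimes_AC_{\mathfrak r}$ maps quasi-isomorphically to the local ring $Q=\kappa(\mathfrak p)\otimes_{\bar A}\bar C_{\mathfrak r}$. The DG-ring $Q[x_1,\dots,x_r]$ is concentrated in even degrees, so its differential is zero. Therefore
$$H(\kappa(\mathfrak p)\otimes^L_AB)_{\mathfrak q}\cong Q[x_1,\dots,x_r]\tag{8}$$
as graded rings. This determines $r$ and the degrees $|x_i|$.

Under (F), $\bar B_f$ is a localization of a finitely presented $\bar C$-algebra $D$. The local ring of $D$ at the prime given by $\mathfrak q$ is $\bar C_{\mathfrak r}$. By finite presentation, this isomorphism extends to an isomorphism $\bar C_h\cong D_{h'}$ of neighbourhoods [St, Tag 00QS]. After localizing $C$ and shrinking, $\bar B_f$ is thus a localization of $\bar C$.

If $\bar\varphi$ is finitely presented, we can take $D=\bar B_f$. The last map of (1) is then flat and bijective on $H_0$, hence a quasi-isomorphism. ∎

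## 7. Proofs of the corollaries

**Proof of Corollary C.** Applying $H_0$ to (1) shows that $\bar\varphi$ is flat. To prove that $\varphi$ is flat, it suffices to show that $r=0$ at each maximal ideal $\mathfrak q$.

(a) The left side of (8) is bounded, so $r=0$.

(b) By flatness, $C$ has no odd homology. Hence $dx_1=dc$ for some $c\in C$. Replacing $x_1$ by $x_1-c$ makes it a cycle, and then $H(C[x_1])=H(C)[x_1]$ again has no odd homology. Continuing, and using (7), we get
$$H(B_{\mathfrak q})\cong H(C_{\mathfrak r})[x_1,\dots,x_r].$$
Boundedness forces $r=0$.

(c) Let $k=\kappa(\mathfrak q)$ have characteristic $\ell>0$, and suppose $r>0$. Put
$$K=C_{\mathfrak r}[x_1,\dots,x_r]\langle w\mid dw=\ell\rangle.$$
By (7), $K$ is quasi-isomorphic to the cone of multiplication by $\ell$ on $B_{\mathfrak q}$. So $H(K)$ is bounded.

Since $(dx_1)^2=0$, the element
$$\xi=x_1^\ell-w\,x_1^{\ell-1}dx_1$$
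is a cycle. The map $C_{\mathfrak r}\to k$, together with $w\mapsto0$, defines a DG-ring map $K\to k[x_1,\dots,x_r]$, whose target has zero differential. It sends $\xi^i$ to $x_1^{\ell i}\ne0$. Thus no power of $\xi$ is a boundary, a contradiction.

(d) Normalized chains, with the shuffle product, carry simplicial commutative rings to DG-rings. By the Eilenberg–Zilber comparison, they respect derived tensor products and derived categories of modules; see [Qu, II.6] and [SS]. In particular, homological smoothness means the same in both settings, and (8) is a localization of the homotopy ring of a simplicial commutative $\kappa(\mathfrak p)$-algebra.

Such a homotopy ring has divided powers in positive even degrees [Ca]. In characteristic $\ell$, every element $x$ of positive even degree therefore satisfies $x^\ell=\ell!\,\gamma_\ell(x)=0$. By (8), $r=0$. ∎

**Proof of Corollary D.** The fibre map
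$$\varphi_{\mathfrak p}:\kappa(\mathfrak p)\to\kappa(\mathfrak p)\otimes_A^LB$$
is homologically smooth and satisfies (N). By (2), $\Pi(\varphi,\mathfrak q)=\Pi(\varphi_{\mathfrak p},\mathfrak q)$. Formulas (6) and (8), applied to $\varphi_{\mathfrak p}$, show that the fibre has bounded homology at $\mathfrak q$ if and only if $\Pi(\varphi,\mathfrak q)$ is a power of $1+v$.

If it is such a power, the product formula in Proposition 3.2 forces all $|y_i|=1$. Conversely, if all $|y_i|=1$, then $k\otimes_{B^e}E$ has zero differential, so $\Pi(\varphi,\mathfrak q)=(1+v)^n$. ∎

**Proof of Corollary E.** In (1), the ring $\bar C$ is noetherian, and $\bar C\to\bar B_f$ induces isomorphisms $\bar C_{\mathfrak r}\cong(\bar B_f)_{\mathfrak r}$ at all primes $\mathfrak r$ in the image of $\operatorname{Spec}\bar B_f$. This gives the assertion about local rings.

It also shows, by localization, that every ideal of $\bar B_f$ is the extension of its contraction to $\bar C$. So $\bar B_f$ is noetherian. Finitely many such opens cover $\operatorname{Spec}\bar B$, so $\bar B$ is noetherian. The last assertion follows from Corollary C(b). ∎

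## 8. Sharpness

**Example 8.1: even variables occur, with nonzero differential.** Let $A=\mathbb Q[e]$, with $|e|=1$ and $de=0$. In $A[x\mid dx=e]$ we have $d(x^i)=ie\,x^{i-1}$, so $A[x]\to\mathbb Q$ is a quasi-isomorphism.

Thus $A\to\mathbb Q$ is homologically smooth but not flat, although both DG-rings are finite-dimensional. This map is also the normalization of a map of simplicial commutative rings. Hence the conditions on odd homology and on residue characteristic in Corollary C cannot be omitted.

For the next two examples, let $(V,\mathfrak m,\kappa)$ be a non-discrete valuation ring of rank one. Then $\mathfrak m$ is flat and $\mathfrak m^2=\mathfrak m$.

**Example 8.2: finite type cannot replace finite presentation.** We have $\kappa\otimes^L_V\mathfrak m=0$, so $\kappa\otimes^L_V\kappa\simeq\kappa$. The surjection $V\to\kappa$ is therefore homologically smooth. It has flat dimension one and is not flat. So the conclusions of Theorem B and Corollary C fail for it.

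**Example 8.3: flatness cannot replace (N) or (F).** Let
$$B=V[t]+\mathfrak mV[t,t^{-1}].$$
This ring is torsion-free, hence flat, over $V$. We have
$$B/V[t]\cong\mathfrak m\otimes_V\bigl(V[t,t^{-1}]/V[t]\bigr),$$
and $t$ acts invertibly on $B\otimes_V\mathfrak m=\mathfrak mV[t,t^{-1}]$. Hence $B\otimes^L_{V[t]}(B/V[t])=0$, that is, $B\otimes^L_{V[t]}B\simeq B$. By Lemma 2.1, $V\to B$ is homologically smooth.

Put $\mathfrak q=tB$, so that $B/\mathfrak q=\kappa$. The element $t$ is a nonzerodivisor on $B_{\mathfrak q}/\mathfrak mB_{\mathfrak q}=\kappa[t]_{(t)}$. If $B_{\mathfrak q}$ were a localization of a smooth $V$-algebra, then $B_{\mathfrak q}/tB_{\mathfrak q}=\kappa$ would be flat over $V$ by the slicing criterion [St, Tag 046Z]. It is not, so there is no factorization (1) at $\mathfrak q$.

Theorem A and Corollary D apply to all three examples.
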